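\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of eigenstate thermalisation at the edge for Wigner matrices}
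\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cipolloni, Erd\H{o}s and Henheik \cite{CEH} that Wigner matrices satisfy the Eigenstate Thermalisation Hypothesis at all energies, with the optimal Hilbert--Schmidt norm of the observable. The only inputs are the isotropic law for a single resolvent and eigenvalue rigidity. The main ingredient is one Gronwall inequality for the Hilbert--Schmidt norm and the trace of $G(z_1)AG(z_2)$, in which the spectral parameters move and the random matrix stays fixed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Eigenstate Thermalisation Hypothesis (ETH)} of Deutsch \cite{Deutsch} and Srednicki \cite{Srednicki} predicts that a single eigenstate of a chaotic quantum system already reproduces the equilibrium value of an observable. Its mathematical counterpart is \emph{Quantum Unique Ergodicity} \cite{RS}. For the eigenvectors $\bm u_i$ of an $N\times N$ Wigner matrix and a deterministic matrix $A$, the equilibrium value is $\langle A\rangle:=N^{-1}\Tr A$, and the sharp form of the prediction is
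\begin{equation}\label{eq:intro}
\big|\langle \bm u_i,A\bm u_j\rangle-\delta_{ij}\langle A\rangle\big|\le N^{\epsilon}\,\frac{\langle|A-\langle A\rangle|^2\rangle^{1/2}}{\sqrt N}
\end{equation}
with very high probability, for any fixed $\epsilon>0$.

A local form of Quantum Unique Ergodicity for Wigner matrices was proved by Bourgade and Yau \cite{BY}. Cipolloni, Erd\H{o}s and Schr\"oder obtained \eqref{eq:intro} with the operator norm of $A$ in \cite{CES1}, and with the Hilbert--Schmidt norm in the bulk in \cite{CES2}. Projections were studied in \cite{BL,BCLX}. The full statement, for all observables and all energies, is due to Cipolloni, Erd\H{o}s and Henheik \cite{CEH}.

The proof in \cite{CEH} goes through a local law for resolvent chains $G_1A_1G_2A_2\cdots G_k$ of every length. It follows the \emph{zigzag strategy}, which originates in \cite{CESmeso}. A Gaussian component is added along a matrix flow, a hierarchy of inequalities for the chains is solved, and the Gaussian component is then removed by moment matching and Green function comparison. Recently ETH has been extended to arbitrarily deformed Wigner matrices \cite{RP} and to correlated matrices \cite{EHR}. The closest of these works to ours is \cite{RP}. It recovers \eqref{eq:intro} from a two-resolvent law by a streamlined zigzag argument, in which the matrix entries arising in the comparison step are controlled by a single tracial quantity.

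Here we prove \eqref{eq:intro} directly. We follow the matrix $M=G(z_1)AG(z_2)$ while $z_1,z_2$ move along the characteristics of the semicircle law. Three observations keep the argument short.
\begin{itemize}
\item[(i)] A weighted sum of $\Tr M^*M$ and $|\Tr M|^2$ satisfies a \emph{closed} differential inequality. We need neither longer chains nor a deterministic approximation of $M$.
\item[(ii)] For this quantity the Wigner matrix is already almost stationary under the Ornstein--Uhlenbeck generator, and the Schwarz inequality bounds the defect by the quantity itself. So the matrix never has to be evolved, no Gaussian component is added, and no moments are matched.
\item[(iii)] Written in terms of the time parameter of the characteristics, the estimates do not contain the density of states. The edge needs no separate treatment.
\end{itemize}

Several ideas are borrowed. The reduction of ETH to a bound on two resolvents is from \cite{CES1}. The cancellation along characteristics goes back to Pastur \cite{Pastur}; see \cite{HL,vSW,Bourgade} for its use on local scales and \cite{CEH} for its use in ETH. In particular, von Soosten and Warzel \cite{vSW} treat a single resolvent with non-Gaussian entries by a purely dynamical argument. Testing a distribution against a generator is Stein's method in the form of Barbour \cite{Barbour}, and the Taylor expansion behind it is the lowest order of the cumulant expansion \cite{KKP}. Step (ii) may be viewed as an infinitesimal substitute for Green function comparison. As in \cite{CEH,RP}, it gains from summing over the matrix entries.

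\subsection*{Notations}
We write $[N]:=\{1,\dots,N\}$ and denote the standard basis of $\C^N$ by $\bm e_a$. For a matrix $B$, $\|B\|$ is the operator norm and $\|B\|_2:=(\Tr B^*B)^{1/2}$ is the \emph{unnormalised} Hilbert--Schmidt norm. The relation $f\lesssim g$ means $f\le Cg$ with $C$ independent of $N$, and $f\sim g$ means $f\lesssim g\lesssim f$. Throughout, $N$ is sufficiently large.

An event has \emph{very high probability} if its complement has probability at most $N^{-D}$ for every fixed $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^{\xi}Y$ with very high probability for every fixed $\xi>0$. Such bounds are uniform in all indices, times, spectral parameters, and deterministic vectors and matrices. They survive sums and maxima over polynomially many terms.

\section{Main results}\label{sec:results}

Let $W=W^*=(w_{ab})$ be a real or complex $N\times N$ random matrix with eigenvalues $\lambda_1\le\dots\le\lambda_N$.

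\begin{assumption}\label{ass}
The entries $w_{ab}$, $a\le b$, are independent and centred. We have $\E|w_{ab}|^2=1/N$ for $a\neq b$, and the diagonal entries have a common variance. For every $p\in\mathbb N$ there is a constant $C_p$ such that $\E|\sqrt N w_{ab}|^p\le C_p$ for all $a,b$.
\end{assumption}

This contains \cite[Assumption 2.1]{CEH}. The entries need not be identically distributed, and there is no condition on $\E w_{ab}^2$ for $a\ne b$. The following is \cite[Theorem 2.2]{CEH}.

\begin{theorem}[Eigenstate Thermalisation Hypothesis]\label{thm:ETH}
Suppose that Assumption~\ref{ass} holds, and let $\bm u_1,\dots,\bm u_N$ be an orthonormal basis with $W\bm u_i=\lambda_i\bm u_i$. Then, uniformly in deterministic $A\in\C^{N\times N}$,
\begin{equation}
\max_{i,j\in[N]}\big|\langle \bm u_i,A\bm u_j\rangle-\delta_{ij}\langle A\rangle\big|\prec\frac{\langle|A-\langle A\rangle|^2\rangle^{1/2}}{\sqrt N}\,.
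\end{equation}
\end{theorem}

We derive it in Section~\ref{sec:proofETH} from the two-resolvent bound in Theorem~\ref{thm:2G}.

\subsection{Resolvent bounds}

Let $G(z):=(W-z)^{-1}$. Let $m(z)$ be the Stieltjes transform of the semicircle law, that is, the root of $z=-m-1/m$ with $|m|<1$.

\subsubsection{Preliminaries on a single resolvent}
Define angles $\theta_i\in(0,\pi)$ and points $\gamma_i$ by
\[
\frac2\pi\int_0^{\theta_i}\sin^2\theta\,\dd\theta=\frac{i-1/2}{N}\,,\qquad \gamma_i:=-2\cos\theta_i\,,\qquad i\in[N]\,.
\]
The $\gamma_i$ are the quantiles of the semicircle law, and
\begin{equation}\label{eq:sin}
N\sin^3\theta_i\sim\min(i,N+1-i)\ge1\,.
\end{equation}
The next theorem is the only result of random matrix theory that we use without proof.

\begin{theorem}[Isotropic law and rigidity \cite{EYY,EKYY,KY,BEKYY}]\label{thm:input}
Fix $\epsilon>0$. Under Assumption~\ref{ass},\footnote{See \cite[Theorems 2.3 and 7.6]{EKYY} and \cite[Theorems 2.12--2.14]{BEKYY}; Theorem 2.14 there allows the diagonal to vanish. In these references the variances in each row sum to one. We arrange this by multiplying $W$ by a constant $1+O(1/N)$, which does not affect either estimate.}
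\begin{equation}\label{eq:iso}
\big|\langle\bm x,(G(z)-m(z))\bm y\rangle\big|\prec\sqrt{\frac{\Im m(z)}{N\,\Im z}}+\frac1{N|\Im z|}
\end{equation}
uniformly in deterministic unit vectors $\bm x,\bm y$ and in $|z|\le10$ with $|\Im z|\ge N^{-1+\epsilon}$. Moreover, uniformly in $i\in[N]$,
\begin{equation}\label{eq:rig}
|\lambda_i-\gamma_i|\prec\frac1{N\sin\theta_i}\,.
\end{equation}
\end{theorem}

\subsubsection{Two-resolvent bound}
We parametrise the upper half plane by
\begin{equation}\label{eq:z}
z(s,\theta):=-2\cosh(s-\ii\theta)=-2\cosh s\cos\theta+2\ii\sinh s\sin\theta\,,\qquad s>0\,,\quad 0<\theta<\pi\,.
\end{equation}
At $z=z(s,\theta)$ we have $m(z)=\ee^{-s+\ii\theta}$, and therefore
\begin{equation}\label{eq:char}
\partial_sz=z+2m(z)\,,\qquad \frac{\Im m(z)}{\Im z}=\frac1{\ee^{2s}-1}\le\frac1{2s}\,.
\end{equation}
The curves $s\mapsto z(s,\theta)$ are the \emph{characteristics}.

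\begin{theorem}[Two-resolvent bound]\label{thm:2G}
Fix $0<\delta<1/10$ and set
\[
J:=N^\delta\,,\qquad \tau_i:=\frac{J}{N\sin^2\theta_i}\,,\qquad \zeta_i:=z(\tau_i,\theta_i)\,.
\]
Under Assumption~\ref{ass}, uniformly in $i,j\in[N]$ and in deterministic $A$ with $\Tr A=0$,
\begin{equation}\label{eq:2G}
\|G(\zeta_i)AG(\zeta_j)\|_2^2\prec J^{13}\,\frac{\|A\|_2^2}{\tau_i\tau_j}\,.
\end{equation}
\end{theorem}

\begin{remark}
We do not reprove the multi-resolvent local law \cite[Theorem 2.4]{CEH}, which also bounds the fluctuations of chains of any length. Theorem~\ref{thm:ETH} needs only the upper bound \eqref{eq:2G}, and any fixed power of $J$ would do.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:ETH}}\label{sec:proofETH}
Subtracting $\langle A\rangle$ and rescaling, we may assume that $\Tr A=0$ and $\|A\|_2^2=N$. By \eqref{eq:sin} we have $\tau_i\lesssim J\sin\theta_i$ and $\tau_i\le1$. Hence \eqref{eq:z} and \eqref{eq:rig} give
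\[
|\lambda_i-\zeta_i|\prec\frac1{N\sin\theta_i}+\tau_i^2+\tau_i\sin\theta_i\lesssim J\tau_i\sin\theta_i\,,\qquad\text{so}\qquad\frac{|\lambda_i-\zeta_i|^2}{\tau_i}\prec\frac{J^3}N\,.
\]
An entry of a matrix in an orthonormal basis is bounded by its Hilbert--Schmidt norm. Thus, by \eqref{eq:2G},
\[
|\langle\bm u_i,A\bm u_j\rangle|^2\le|\lambda_i-\zeta_i|^2\,|\lambda_j-\zeta_j|^2\,\|G(\zeta_i)AG(\zeta_j)\|_2^2\prec\frac{J^{19}}N\,.
\]
Since $\delta>0$ is arbitrary, a union bound over $i,j$ finishes the proof. \qed

\section{Two-resolvent bound: Proof of Theorem~\ref{thm:2G}}\label{sec:2G}

Fix $i,j$ and a traceless $A$ with $\|A\|_2^2=N$. For $0\le t\le1/J$ and $k=1,2$ set
\begin{gather*}
s_1:=\tau_i+t\,,\qquad s_2:=\tau_j+t\,,\qquad z_1:=z(s_1,\theta_i)\,,\qquad z_2:=z(s_2,\theta_j)\,,\\
G_k:=G(z_k)\,,\qquad m_k:=m(z_k)\,,\qquad s:=\min(s_1,s_2)\,,\qquad\eta:=\sqrt{Js/N}\,.
\end{gather*}
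The only quantity that we follow is
\begin{equation}\label{eq:X}
X=X_t:=\frac{s_1s_2}{N}\,Y\,,\qquad Y:=\sum_\pm\Big(\|M_\pm\|_2^2+J^{-1/2}|\Tr M_\pm|^2\Big)\,,
\end{equation}
where
\[
M_+:=G_1AG_2\,,\qquad M_-:=G_1^*AG_2\,.
\]
It suffices to prove $X_0\prec J^{13}$. The norm and the trace of $M_\pm$ enter each other's evolution, and the weight $J^{-1/2}$ makes both couplings small. We first record what Theorem~\ref{thm:input} gives along the characteristics.

\begin{lemma}[Single resolvent bounds]\label{lem:single}
For $k=1,2$ and $0\le t\le1/J$ we have
\begin{equation}\label{eq:det}
J/N\le s_k\le2/J\,,\qquad\|G_k\|\le1/\Im z_k\le1/\eta\,.
\end{equation}
Moreover, for deterministic unit vectors $\bm x,\bm y$,
\begin{equation}\label{eq:single}
|\langle\bm x,(G_k-m_k)\bm y\rangle|\prec\frac1{\sqrt{Ns_k}}\,,\qquad\|G_k\bm x\|^2=\|G_k^*\bm x\|^2\le\frac{1+O_\prec(J^{-1/2})}{2s_k}\,.
\end{equation}
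\end{lemma}

\begin{proof}
The bounds on $s_k$ follow from $J/N\le\tau_i\lesssim JN^{-1/3}$. By \eqref{eq:z},
\[
(\Im z_1)^2\ge s_1^2\sin^2\theta_i\ge s_1\tau_i\sin^2\theta_i=Js_1/N\,,
\]
and likewise for $z_2$. This proves \eqref{eq:det} and shows that $\Im z_k\ge J/N$, so \eqref{eq:iso} applies. Together with \eqref{eq:char}, it gives the first bound in \eqref{eq:single}. The second follows from the first, from \eqref{eq:char}, and from the Ward identity $G_k^*G_k=G_kG_k^*=\Im G_k/\Im z_k$, because $\sqrt{Ns_k}\,\Im z_k\ge s_k\sqrt J$.
\end{proof}

We regard $X$ as a smooth function of $t$ and of the Hermitian matrix $W$. For such a function $f$, let $\partial_Hf$ be its derivative in $W$ in the direction $H$. Let $V$ be an independent copy of $W$, write $\E_V$ for the expectation over $V$, and define
\begin{equation}
\cL f:=\E_V\,\partial_V^2f-\partial_Wf\,,\qquad\cD f:=\cL f-\partial_tf\,.
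\end{equation}
Thus $\cL$ is the Ornstein--Uhlenbeck generator with the covariance of $W$. Since $W$ does not depend on $t$, we have the trivial identity
\begin{equation}\label{eq:identity}
-\frac{\dd}{\dd t}\,\E f=\E\,\cD f-\E\,\cL f\,.
\end{equation}
We apply it to $f=X^p$, with a fixed integer $p\ge2$, in three steps.
\begin{itemize}
\item[\bf 1.] \textbf{Global bound.} At $t=1/J$ the spectral parameters are well separated from the spectrum, and $X$ can be estimated directly. Only this step uses $\Tr A=0$.
\item[\bf 2.] \textbf{Characteristic flow.} The large terms in $\cD X^p$ cancel.
\item[\bf 3.] \textbf{Approximate stationarity.} The term $\E\,\cL X^p$, which vanishes for Gaussian $W$, is small in general.
\end{itemize}

\begin{proposition}[Step 1: Global bound]\label{prop:global}
We have $X_{1/J}\prec J^{12}$.
\end{proposition}

\begin{proposition}[Step 2: Characteristic flow]\label{prop:flow}
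For every fixed $\xi>0$, uniformly in $0\le t\le1/J$,
\[
\E\,\cD X^p\le\frac{N^\xi}{s}\,J^{-1/4}\,\E X^p+1\,.
\]
\end{proposition}

\begin{proposition}[Step 3: Approximate stationarity]\label{prop:stein}
For every fixed $\xi>0$, uniformly in $0\le t\le1/J$,
\[
|\E\,\cL X^p|\le\frac{N^\xi}{s}\,\E\big[J^{-1/2}X^p+X^{p-1/2}\big]+1\,.
\]
\end{proposition}

These are proved in Appendix~\ref{app:global}, Section~\ref{sec:flow} and Section~\ref{sec:stein}, respectively.

To conclude, let $\varphi(t):=\E X_t^p+J^p$. Insert Propositions~\ref{prop:flow} and~\ref{prop:stein}, with $N^\xi=J^{1/8}$, into \eqref{eq:identity}. Since $X^{p-1/2}\le J^{-1/4}X^p+J^{p/2}$, we obtain
\[
-\varphi'(t)\le\frac{3}{sJ^{1/8}}\,\varphi(t)\,.
\]
By \eqref{eq:det} we have $\int_0^{1/J}\dd t/s\le\log N$, so Gronwall's lemma gives $\varphi(0)\le2\varphi(1/J)$. Proposition~\ref{prop:global} and the deterministic bound $X\le N^C$ now yield $\E X_0^p\le J^{13p}$. As $p$ is arbitrary, Markov's inequality shows that $X_0\prec J^{13}$. This proves Theorem~\ref{thm:2G}. \qed

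\section{Characteristic flow: Proof of Proposition~\ref{prop:flow}}\label{sec:flow}

\subsection{Preliminaries}
The covariance of $W$ enters through
\[
\cS[B]:=\E_V[VBV]=\langle B\rangle+\cT[B]\,,\qquad\cT[B]_{ab}=\big(\E w_{ab}^2-\delta_{ab}/N\big)B_{ba}\,.
\]
Besides this decomposition, we only need that for every matrix $B$ independent of $V$,
\begin{equation}\label{eq:cov}
\|\cT[B]\|_2\lesssim N^{-1}\|B\|_2\,,\qquad\E_V|\Tr VB|^2\lesssim N^{-1}\|B\|_2^2\,.
\end{equation}
Put $\cE_k:=\cS[G_k]-m_k$. Summing \eqref{eq:single} over the standard basis gives
\begin{equation}\label{eq:Lambda}
\Lambda:=2\langle G_1^*G_1\rangle+2\langle G_2^*G_2\rangle\le\frac1{s_1}+\frac1{s_2}+O_\prec(\kappa)\,,\qquad\kappa:=\frac1{s\sqrt J}\,,
\end{equation}
as well as $\|G_k\|_2\prec\sqrt{N/s}$ and $|\langle G_k\rangle-m_k|\prec(Ns)^{-1/2}$. Hence $\|\cE_k\|\prec(Ns)^{-1/2}$ by \eqref{eq:cov}. Recalling that $\eta^2=Js/N$ and $s\le2/J$, we get
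\begin{equation}\label{eq:kappa}
1+\frac1{N\eta^2}+\frac{\|G_k\|_2}{N\eta}+\frac{\|\cE_k\|}{\eta}\prec\kappa\,,\qquad\|G_k\|_2\|\cE_k\|\prec\sqrt J\,\kappa\,.
\end{equation}
Every error below is estimated by \eqref{eq:cov}, \eqref{eq:kappa}, the bound $\|G_k\|\le1/\eta$, and
\begin{equation}\label{eq:MY}
\|M_\pm\|_2\le Y^{1/2}\,,\qquad|\Tr M_\pm|\le J^{1/4}Y^{1/2}\,.
\end{equation}

\subsection{The equation for $M_\pm$}
We write the formulas for $M:=M_+$. Replacing $z_1$ by $\bar z_1$ exchanges $M_+$ and $M_-$ and preserves \eqref{eq:char} and \eqref{eq:kappa}, so the same estimates hold for $M_-$.

We have $\partial_VG_k=-G_kVG_k$ and $-\partial_WG_k=G_kWG_k=G_k+z_kG_k^2$. By \eqref{eq:char}, $\partial_tG_k=(z_k+2m_k)G_k^2$. Therefore
\[
\cD G_k=G_k+2G_k\cE_kG_k\,.
\]
The product rule $\cD(fg)=(\cD f)g+f\,\cD g+2\E_V[\partial_Vf\,\partial_Vg]$ now gives
\begin{equation}\label{eq:DM}
\cD M=2\langle M\rangle G_1G_2+2R\,,\qquad R:=M+G_1\cE_1M+M\cE_2G_2+G_1\cT[M]G_2\,.
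\end{equation}
The remainder satisfies
\begin{equation}\label{eq:R}
\begin{split}
\|R\|_2&\lesssim\Big(1+\frac{\|\cE_1\|+\|\cE_2\|}{\eta}+\frac1{N\eta^2}\Big)\|M\|_2\prec\kappa Y^{1/2}\,,\\
|\Tr R|&\lesssim|\Tr M|+\Big(\|G_1\|_2\|\cE_1\|+\|G_2\|_2\|\cE_2\|+\frac{\|G_2\|_2}{N\eta}\Big)\|M\|_2\prec\sqrt J\,\kappa Y^{1/2}\,.
\end{split}
\end{equation}
Next, from $\partial_VM=-G_1VM-MVG_2$ we find
\[
\partial_V\Tr M=-\Tr V(MG_1+G_2M)\,,\qquad\partial_V\|M\|_2^2=-2\Re\Tr V(MM^*G_1+G_2M^*M)\,.
\]
By \eqref{eq:cov} and \eqref{eq:MY}, this implies
\begin{equation}\label{eq:qv}
\E_V|\partial_V\Tr M|^2\lesssim\frac{Y}{N\eta^2}\le\kappa Y\,,\qquad\E_V(\partial_VY)^2\lesssim\frac{Y^2}{N\eta^2}\le\kappa Y^2\,.
\end{equation}

\subsection{The trace}
By \eqref{eq:DM} and the product rule,
\[
\cD|\Tr M|^2=4\Re\langle G_1G_2\rangle\,|\Tr M|^2+4\Re\big(\overline{\Tr M}\,\Tr R\big)+2\E_V|\partial_V\Tr M|^2\,.
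\]
The Schwarz inequality gives $4|\langle G_1G_2\rangle|\le\Lambda$. Using \eqref{eq:MY}, \eqref{eq:R} and \eqref{eq:qv} for the other two terms, we obtain
\begin{equation}\label{eq:trace}
J^{-1/2}\,\cD|\Tr M|^2\le\Lambda\,J^{-1/2}|\Tr M|^2+O_\prec(J^{1/4}\kappa)\,Y\,.
\end{equation}

\subsection{The Hilbert--Schmidt norm}
Here the product rule reads
\[
\cD\|M\|_2^2=2\Re\Tr(M^*\cD M)+2\E_V\|G_1VM+MVG_2\|_2^2\,.
\]
The first term is $O_\prec(J^{1/4}\kappa)Y$, by \eqref{eq:R} and because
\[
\|\langle M\rangle G_1G_2\|_2\le|\Tr M|\,\frac{\|G_2\|_2}{N\eta}\prec J^{1/4}\kappa Y^{1/2}\,.
\]
The second term equals
\[
2\Tr\big(M^*\cS[G_1^*G_1]M\big)+2\Tr\big(M\cS[G_2G_2^*]M^*\big)+4\Re\Tr\big(M^*\cS[G_1^*M]G_2\big)\,.
\]
Insert $\cS=\langle\cdot\rangle+\cT$. By \eqref{eq:cov}, the three terms containing $\cT$ are bounded by a constant times
\[
\Big(\frac{\|G_1\|_2+\|G_2\|_2}{N\eta}+\frac1{N\eta^2}\Big)\|M\|_2^2\prec\kappa Y\,.
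\]
What remains is $\Lambda\|M\|_2^2+4\Re\big(\langle G_1^*M\rangle\Tr(M^*G_2)\big)$. The Ward identity gives
\[
G_1^*M=\frac{M_+-M_-}{2\ii\,\Im z_1}\,,
\]
which is the reason for including both $M_+$ and $M_-$ in \eqref{eq:X}. It follows that
\[
\big|\langle G_1^*M\rangle\Tr(M^*G_2)\big|\le\frac{J^{1/4}Y^{1/2}}{N\eta}\,\|M\|_2\|G_2\|_2\prec J^{1/4}\kappa Y\,.
\]
Altogether,
\begin{equation}\label{eq:norm}
\cD\|M\|_2^2\le\Lambda\|M\|_2^2+O_\prec(J^{1/4}\kappa)\,Y\,.
\end{equation}

\subsection{Conclusion}
Adding \eqref{eq:trace} and \eqref{eq:norm} for both signs, and using \eqref{eq:Lambda}, we get
\[
\cD Y\le\Big(\frac1{s_1}+\frac1{s_2}+O_\prec(J^{1/4}\kappa)\Big)Y\,.
\]
The time derivative of the prefactor $s_1s_2$ in \eqref{eq:X} cancels the two leading terms, so $\cD X\le O_\prec(J^{1/4}\kappa)X$. With \eqref{eq:qv}, this gives
\[
\cD X^p=pX^{p-1}\cD X+p(p-1)X^{p-2}\,\E_V(\partial_VX)^2\le O_\prec\Big(\frac1{sJ^{1/4}}\Big)X^p\,.
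\]
The formulas above also show that $|\cD X^p|\le N^{C(p)}$ deterministically. The exceptional event therefore contributes at most $1$ to the expectation, and Proposition~\ref{prop:flow} follows. \qed

\section{Approximate stationarity: Proof of Proposition~\ref{prop:stein}}\label{sec:stein}

Fix $t$ and let $f:=X^p$. For an unordered pair $\alpha=\{a,b\}$, with $a=b$ allowed, let $\Pi_\alpha$ be the orthogonal projection onto the span of $\bm e_a,\bm e_b$. Let $W_\alpha$ be the matrix obtained from $W$ by keeping only the entries $w_{ab}$ and $w_{ba}$, and define $V_\alpha$ in the same way. Then $W=\sum_\alpha W_\alpha$ and $\|W_\alpha\|=|w_{ab}|$.

\subsection{Reduction to third derivatives}
Define
\[
\Delta_\alpha:=\sup\big|\partial_{H_1}\partial_{H_2}\partial_{H_3}f(W+H)\big|\,,
\]
where $H,H_1,H_2,H_3$ range over the Hermitian matrices supported in the block $\alpha\times\alpha$ with $\|H\|\le\|W_\alpha\|$ and $\|H_l\|\le1$. Since the $V_\alpha$ are independent and centred,
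\[
\cL f=\sum_\alpha\big(\E_V\partial_{V_\alpha}^2f-\partial_{W_\alpha}f\big)\,.
\]
Taylor expansion around $W-W_\alpha$ gives
\begin{align*}
\partial_{W_\alpha}f(W)&=\partial_{W_\alpha}f(W-W_\alpha)+\partial^2_{W_\alpha}f(W-W_\alpha)+O\big(\|W_\alpha\|^3\Delta_\alpha\big)\,,\\
\E_V\partial^2_{V_\alpha}f(W)&=\E_V\partial^2_{V_\alpha}f(W-W_\alpha)+O\big(N^{-1}\|W_\alpha\|\Delta_\alpha\big)\,.
\end{align*}
The matrix $W_\alpha$ is centred, independent of $W-W_\alpha$, and distributed as $V_\alpha$. Hence the explicit terms cancel in expectation, and
\begin{equation}\label{eq:taylor}
|\E\,\cL f|\lesssim\E\sum_\alpha\big(\|W_\alpha\|^3+N^{-1}\|W_\alpha\|\big)\Delta_\alpha\,.
\end{equation}
We have $\|W_\alpha\|\prec N^{-1/2}$, and $\Delta_\alpha\le N^{C(p)}$ deterministically because $\Im z_k\ge1/N$. So it suffices to prove that, with very high probability,
\begin{equation}\label{eq:goal}
N^{-3/2}\sum_\alpha\Delta_\alpha\lesssim\frac1s\big(J^{-1/2}X^p+X^{p-1/2}\big)\,.
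\end{equation}

We work on the event that, for all $a,b\in[N]$ and $k=1,2$,
\begin{equation}\label{eq:event}
|w_{ab}|\le\sqrt{J/N}\,,\qquad|(G_k)_{ab}|\le2\,,\qquad\|G_k\bm e_a\|^2=\|G_k^*\bm e_a\|^2\le\frac1{s_k}\,,\qquad\|AG_2\|_2^2\le\frac N{s_2}\,.
\end{equation}
This event has very high probability by Assumption~\ref{ass} and \eqref{eq:single}. For the last bound, write $\|AG_2\|_2^2=\sum_a\|G_2^*A^*\bm e_a\|^2$ and use $\sum_a\|A^*\bm e_a\|^2=N$. The rest of the proof is deterministic.

\subsection{Perturbing one entry}
Fix $\alpha$ and write $\Pi:=\Pi_\alpha$. Let $H=\Pi H\Pi$ be Hermitian with $\|H\|\le\sqrt{J/N}$; by \eqref{eq:det}, $\|H\|\le\sqrt s$. Since $\|\Pi G_k\Pi\|\le4$, the resolvent identity gives
\[
(W+H-z_k)^{-1}=G_k-G_k\Theta_kG_k\,,\qquad\Theta_k:=(1+H\Pi G_k\Pi)^{-1}H=\Pi\Theta_k\Pi\,.
\]
Here $\|\Theta_k\|\le2\|H\|$, and the first three derivatives of $\Theta_k$ in $H$ have norm $O(1)$. Write $M_\pm(H)$ for $M_\pm$ evaluated at $W+H$. Quantities without an argument are evaluated at $W$. Then
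\begin{equation}\label{eq:pert}
M_+(H)-M_+=-G_1\Theta_1M_+-M_+\Theta_2G_2+G_1\Theta_1M_+\Theta_2G_2\,,
\end{equation}
and the same formula with $\bar z_1$ in place of $z_1$ holds for $M_-$. By \eqref{eq:event}, the norms of $G_k\Pi$ and $\Pi G_k$ are at most $\sqrt{2/s_k}$. The terms in \eqref{eq:pert} are therefore governed by
\[
\beta_\alpha:=\frac1{\sqrt{sY}}\sum_\pm\big(\|\Pi M_\pm\|_2+\|M_\pm\Pi\|_2\big)\,,\qquad\mu_\alpha:=\frac1{\sqrt{s_1s_2Y}}\sum_\pm\|\Pi M_\pm\Pi\|_2\,.
\]
Note that $Y>0$ because $A\neq0$, and that
\begin{equation}\label{eq:betamu}
\beta_\alpha\lesssim s^{-1/2}\,,\qquad\mu_\alpha\le s^{-1/2}\beta_\alpha\,.
\end{equation}

Consider the vector $\bm M(H):=\big(M_\pm(H),\,J^{-1/4}\Tr M_\pm(H)\big)_\pm$. Its Euclidean norm satisfies $|\bm M(H)|^2=Y(W+H)$. Each of the three terms in \eqref{eq:pert}, and each of their derivatives in $H$, has rank at most two. Its trace is thus at most $\sqrt2$ times its Hilbert--Schmidt norm. Let $\partial$ denote any derivative $\partial_{H_l}$ as in the definition of $\Delta_\alpha$. From \eqref{eq:pert}, \eqref{eq:betamu} and $\|H\|\le\sqrt s$ we obtain
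\begin{align*}
|\bm M(H)|&\lesssim\big(1+\|H\|\beta_\alpha+\|H\|^2\mu_\alpha\big)Y^{1/2}\lesssim Y^{1/2}\,,\\
|\partial\bm M(H)|&\lesssim\big(\beta_\alpha+\|H\|\mu_\alpha\big)Y^{1/2}\lesssim\beta_\alpha Y^{1/2}\,,\\
|\partial^2\bm M(H)|+|\partial^3\bm M(H)|&\lesssim(\beta_\alpha+\mu_\alpha)Y^{1/2}\,.
\end{align*}
Since $f(W+H)=(s_1s_2/N)^p\,|\bm M(H)|^{2p}$, the chain rule and \eqref{eq:betamu} yield
\begin{equation}\label{eq:Delta}
\Delta_\alpha\lesssim\big[(\beta_\alpha+\mu_\alpha)(1+\beta_\alpha)+\beta_\alpha^3\big]X^p\lesssim\big[\beta_\alpha+s^{-1/2}\beta_\alpha^2+\mu_\alpha\big]X^p\,.
\end{equation}

\subsection{Summing over the entries}
There are at most $N^2$ pairs $\alpha$, and each index lies in exactly $N$ of them. Hence, for every matrix $B$,
\[
\sum_\alpha\|\Pi_\alpha B\|_2^2=N\|B\|_2^2\,,\qquad\sum_\alpha\|\Pi_\alpha B\|_2\le N^{3/2}\|B\|_2\,,
\]
and the same holds with $\Pi_\alpha$ on the right. Taking $B=M_\pm$ gives
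\[
\sum_\alpha\beta_\alpha\lesssim N^{3/2}s^{-1/2}\,,\qquad\sum_\alpha\beta_\alpha^2\lesssim\frac Ns\,.
\]
For $\mu_\alpha$ we use $\|\Pi_\alpha M_\pm\Pi_\alpha\|_2\le\sqrt{2/s_1}\,\|AG_2\Pi_\alpha\|_2$ and take $B=AG_2$. By \eqref{eq:event} and $s_1s_2Y=NX$,
\[
\sum_\alpha\mu_\alpha\lesssim\frac{N^{3/2}\|AG_2\|_2}{\sqrt{NX}\sqrt{s_1}}\le\frac{N^{3/2}}{s\sqrt X}\,.
\]
Inserting these three bounds into \eqref{eq:Delta}, we arrive at
\[
N^{-3/2}\sum_\alpha\Delta_\alpha\lesssim\frac1s\Big(\sqrt s+\frac1{\sqrt{Ns}}+\frac1{\sqrt X}\Big)X^p\,.
\]
Since $J/N\le s\le2/J$, this is \eqref{eq:goal}. Proposition~\ref{prop:stein} follows. \qed

\appendix

\section{Global bound: Proof of Proposition~\ref{prop:global}}\label{app:global}

Let $t=1/J$, so that $s_k\ge1/J$. By \eqref{eq:z} we have $|z_k-2|+|z_k+2|=4\cosh s_k$, and the triangle inequality gives
\[
\operatorname{dist}(z_k,[-2,2])\ge2\cosh s_k-2\ge J^{-2}=:4r\,.
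\]
Let $\Gamma$ be the positively oriented boundary of the rectangle $\{|\Re\zeta|\le2+r,\ |\Im\zeta|\le r\}$. The points $z_1,\bar z_1,z_2$ lie outside $\Gamma$, at distance at least $r$ from it. By \eqref{eq:rig}, with very high probability the spectrum of $W$ lies inside $\Gamma$, at distance at least $r/2$ from it. On this event $\|G_k\|\lesssim J^2$, and so
\[
\|M_\pm\|_2\lesssim J^4\sqrt N\,.
\]
Cauchy's formula, applied to $\Tr M_+=\Tr AG_2G_1$ and $\Tr M_-=\Tr AG_2G_1^*$, gives
\[
|\Tr M_\pm|\lesssim J^4\oint_\Gamma|\Tr AG(\zeta)|\,|\dd\zeta|\,.
\]

For $\zeta\in\Gamma$ with $|\Im\zeta|\ge N^{-1/2}$ we use $\Tr A=0$, the isotropic law \eqref{eq:iso}, and $\sum_a\|A^*\bm e_a\|\le N$:
\[
|\Tr AG(\zeta)|=\Big|\sum_a\big\langle A^*\bm e_a,(G(\zeta)-m(\zeta))\bm e_a\big\rangle\Big|\prec\sqrt{\frac N{|\Im\zeta|}}\,.
\]
This bound holds simultaneously for all such $\zeta$, by a union bound over a polynomially fine grid and the Lipschitz continuity of $G$. Its integral is $O(J\sqrt N)$. The rest of $\Gamma$ has length $4N^{-1/2}$, and there $|\Tr AG(\zeta)|\le\|A\|_2\|G(\zeta)\|_2\lesssim NJ^2$. Hence $|\Tr M_\pm|\prec J^6\sqrt N$, and $X_{1/J}\le Y/N\prec J^{12}$. \qed

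\end{document}
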